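\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ft}{\mathbf{t}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Surface Braid Algebras Embed in Jacobi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bar-Natan proved that horizontal chord diagrams embed in the algebra of all chord diagrams on $n$ strands, and that the $\gl_N$ weight systems detect them. On a closed surface of genus $g$, the horizontal diagrams are replaced by the enveloping algebra of Bezrukavnikov's Lie algebra $\ft_{g,n}$, and the chord diagrams by Jacobi diagrams with ordered symplectic labels.

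We prove both statements for all $g\ge1$ and $n\ge1$, over every field of characteristic other than $2$. In genus one the two central translations must first be divided out. In the framed case the embedding splits over $\mathbb{Z}[\frac12]$, so every horizontal weight system extends to all Jacobi diagrams once $2$ is inverted.
\end{abstract}

\tableofcontents

\section{Introduction}

The Kontsevich integral of a pure braid lies in the algebra of horizontal chord diagrams. When the braid is regarded as a string link, its integral lies in the algebra of all chord diagrams on $n$ strands. The second algebra has more generators, but also more relations, so it is not evident that the first one embeds in it. Bar-Natan (\cite{BarNatan2}) proved that it does, by showing that the weight systems coming from $\gl_N$ separate horizontal diagrams. The work of Habegger and Masbaum (\cite{Habegger}) relates this to Milnor invariants.

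Both algebras have counterparts on a closed oriented surface of genus $g$. The Malcev Lie algebra of the pure braid group of the surface is the completion of a graded Lie algebra $\ft_{g,n}$ (\cite{Bezrukavnikov}). The universal KZB connections take values in it (\cite{Calaque}, \cite{Enriquez}), and the equations for elliptic and higher genus associators are written in it or in its framed version (\cite{Gonzalez}, \cite{Campos}). On the other side, the LMO functor (\cite{Cheptea}) leads to Jacobi diagrams whose free legs are ordered and labeled by the homology of the surface (\cite{Habiro}). The version with strands appears in genus one in \cite{Humbert} and \cite{Katz}.

There is a natural map from $U\ft_{g,n}$ to this algebra of diagrams, and one would like to know whether it is injective. If it is, an identity between horizontal elements may be proved by a computation with arbitrary diagrams. The closest earlier work that we know is that of Katz (\cite{Katz}), who considers genus one with two and three strands by passing to a homotopy quotient. We will see that this quotient has a kernel from three strands on, so another method is needed.

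We show that the map is injective for every genus and every number of strands, with or without framing, over any field of characteristic other than $2$. In genus one this holds after dividing by the two central elements of degree one, which are mapped to zero. As in the plane, $\gl_N$ suffices to detect all horizontal elements. In characteristic $0$ one can take $N=3d$ in degree $d$.

The proof attaches to each element of the Lie algebra a trace function on tuples of matrices, and shows that the functions attached to a basis have independent differentials at one nilpotent point. The description of such Lie algebras by Hamiltonians goes back to Drinfel'd (\cite{Drinfeld}) and Kontsevich (\cite{Kontsevich}). Weyl algebras and their reductions are used for related purposes in \cite{Calaque} and \cite{Habiro}. Our Proposition \ref{prop_key} is close to known results on the action of surface braid Lie algebras by derivations (\cite{Asada}, \cite{Nakamura}), and we prove it directly in the form that we need. We do not treat characteristic $2$, and we do not characterize the image of the map.

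The paper is arranged as follows.

Section \ref{section_jacobi} defines the algebras of Jacobi diagrams, and introduces an index notation for computing in them.

Section \ref{section_t} defines the Lie algebras, maps them to Jacobi diagrams, and describes what happens when a strand is forgotten.

Section \ref{section_weight} constructs the $\gl_N$ weight system and expresses its leading terms through cyclic words.

Section \ref{section_main} states and proves the main theorems, and ends with the kernel in the homotopy quotient.

\section{Algebras of Jacobi Diagrams}
\label{section_jacobi}

In this section we define the targets of our maps. Throughout the paper $g,n\ge1$, and $R$ is a commutative ring in which $2$ is invertible. Let $H$ be the free $R$-module with basis $x^1,y^1,\dots,x^g,y^g$, and let $\omega$ be the alternating form with $\omega(x^\alpha,y^\beta)=\delta_{\alpha\beta}$ and $\omega(x^\alpha,x^\beta)=\omega(y^\alpha,y^\beta)=0$. For $v\in H$ we have
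\begin{equation}
\label{expand}
v=\sum_\alpha\big(\omega(v,y^\alpha)x^\alpha-\omega(v,x^\alpha)y^\alpha\big).
\end{equation}

\subsection{Ordered Jacobi Diagrams}

\begin{definition}
An \textbf{ordered Jacobi diagram} on $n$ oriented strands is a finite uni-trivalent graph with a cyclic order at each trivalent vertex. Each univalent vertex either lies on a strand or is labeled by an element of $H$, and the labeled vertices are linearly ordered. Every component must contain a trivalent vertex or a vertex on a strand. The \textbf{degree} is the total number of vertices of these two kinds.
\end{definition}

\paragraph*{Notation:} We write diagrams as monomials. Give each edge an index. Write $f[a,b,c]$ for a trivalent vertex whose edges are $a,b,c$ in cyclic order, $e_i[a]$ for an end of the edge $a$ on strand $i$, and $v[a]$ for an end of $a$ labeled by $v$. Thus each index occurs twice. The symbols of each strand are written in the order in which they occur on it, and the labels are written in their linear order. No other information is carried by the order of the symbols. The symbol $\delta_{ab}$ joins the edges $a$ and $b$ into one edge.

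Let $\A^\partial_{g,n}$ be the graded $R$-module spanned by ordered Jacobi diagrams, modulo linearity in the labels, the AS and IHX relations (\cite{BarNatan1}), and the following two relations on consecutive symbols:
\begin{align}
e_i[a]\,e_i[b]-e_i[b]\,e_i[a]&=f[a,b,c]\,e_i[c], \tag{STU}\\
v[a]\,w[b]-w[b]\,v[a]&=\omega(v,w)\,\delta_{ab}. \tag{STU-like}
\end{align}
Concatenation of monomials makes $\A^\partial_{g,n}$ a graded algebra.

The element $c_i=e_i[a]e_i[a]$ is an isolated chord on strand $i$. It is central, because its commutator with $e_i[b]$ is $f[a,b,c](e_i[a]e_i[c]+e_i[c]e_i[a])$, which vanishes by AS.

\subsection{The Closing Relation}

The algebra $\A^\partial_{g,n}$ belongs to a surface with one boundary component. To close the surface, put
\[
\mu[a]=\sum_\alpha f[a,b,c]\,x^\alpha[b]\,y^\alpha[c]+\sum_i e_i[a].
\]
Let $I\subset\A^\partial_{g,n}$ be the span of all expressions $G[a]\mu[a]$ whose terms are ordered Jacobi diagrams. Here $G[a]$ is a monomial in which $a$ occurs once and every other index occurs twice.

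\begin{lemma}
\label{lemma_ideal}
The expression $\mu[a]$ commutes with every diagram. Consequently $I$ is a two-sided ideal.
\end{lemma}
\begin{proof}
By STU we have $[\mu[a],e_i[d]]=f[a,d,c]e_i[c]$. By STU-like and (\ref{expand}),
\[
[\mu[a],v[d]]=f[a,d,c]\sum_\alpha\big(\omega(x^\alpha,v)y^\alpha-\omega(y^\alpha,v)x^\alpha\big)[c]=f[a,d,c]\,v[c].
\]
So for a diagram $D$, the commutator $[\mu[a],D]$ is the sum of the ways to attach the edge $a$ next to a univalent vertex of $D$. The corresponding sum over the three half-edges at a trivalent vertex is zero by IHX. We may therefore sum over all the half-edges of $D$, and then the two halves of each edge cancel by AS.

Clearly $I$ is a left ideal. It is a right ideal because $G[a]\mu[a]D=G[a]D\mu[a]$.
\end{proof}

\begin{definition}
The \textbf{framed} and \textbf{unframed} algebras of Jacobi diagrams on the closed surface are
\[
\A^f_{g,n}=\A^\partial_{g,n}/I,\qquad \A_{g,n}=\A^f_{g,n}/(c_1,\dots,c_n).
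\]
\end{definition}

\begin{remark}
One sometimes keeps only the diagrams in which every component meets a strand, with the relations among them. Such an algebra maps to ours, so our injectivity results apply to it as well.
\end{remark}

\section{The Lie Algebras $\ft_{g,n}$}
\label{section_t}

In this section we define the sources of our maps, and prepare an induction on the number of strands.

\subsection{The Map to Jacobi Diagrams}

\begin{definition}
The graded Lie algebra $\ft^f_{g,n}$ has generators $v_i$ of degree $1$, depending linearly on $v\in H$, and generators $t_{ij}=t_{ji}$ and $c_i$ of degree $2$, where $1\le i\ne j\le n$. The $c_i$ are central, and for distinct $i,j,k$ we impose
\begin{gather}
[v_i,w_j]=\omega(v,w)t_{ij},\qquad [v_i,t_{jk}]=0, \label{T1}\\
\sum_\alpha[x^\alpha_i,y^\alpha_i]+\sum_{j\ne i}t_{ij}=(g-1)c_i. \label{T2}
\end{gather}
When $g=1$ we also impose
\begin{equation}
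\label{T3}
v_1+\dots+v_n=0.
\end{equation}
We put $\ft_{g,n}=\ft^f_{g,n}/(c_1,\dots,c_n)$ and $\ft^f_{g,0}=0$.
\end{definition}

For $g\ge2$, $\ft_{g,n}$ is the Lie algebra of \cite{Bezrukavnikov}. For $g=1$ it is the reduced version, denoted by $\bar{\mathfrak t}_{1,n}$ in \cite{Calaque}. The next proposition shows that (\ref{T3}) cannot be avoided if we want an embedding.

\begin{proposition}
The assignments
\[
v_i\mapsto v[a]e_i[a],\qquad t_{ij}\mapsto e_i[a]e_j[a],\qquad c_i\mapsto e_i[a]e_i[a]
\]
define homomorphisms of graded algebras $u^f:U\ft^f_{g,n}\to\A^f_{g,n}$ and $u:U\ft_{g,n}\to\A_{g,n}$.
\end{proposition}
\begin{proof}
We use the same names for the generators and their images. We saw that $c_i$ is central. The first relation in (\ref{T1}) is STU-like, and the second is clear. Next,
\[
[x^\alpha_i,y^\alpha_i]=f[a,b,c]\,x^\alpha[a]\,y^\alpha[b]\,e_i[c]+c_i.
\]
Hence the left side of (\ref{T2}) is $e_i[c]\mu[c]+(g-1)c_i$, and the first summand lies in $I$.

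Finally, let $g=1$. Modulo $I$ we have $\sum_i v_i=-f[a,b,c]\,v[a]\,x^1[b]\,y^1[c]$. Exchanging the order of two consecutive labels of this tripod changes it by a diagram containing $f[a,a,c]$, which is zero by AS. The tripod is therefore an alternating function of its three labels, and $\Lambda^3H=0$.
\end{proof}

\subsection{Forgetting a Strand}

For $k\ge0$, let $T_k$ be the free associative algebra on the letters $x^\alpha,y^\alpha$ of \textbf{weight} $1$ and $z_1,\dots,z_k$ of weight $2$. Let $L_k$ be the free Lie algebra on the same letters. Put
\[
m_k=\sum_\alpha[x^\alpha,y^\alpha]+z_1+\dots+z_k,\qquad B_k=T_k/(m_k)=U\big(L_k/(m_k)\big).
\]
For $k\ge1$ we can eliminate $z_k$, so $B_k$ is free on the other letters. Define a Lie homomorphism
\[
\iota:L_{n-1}\to\ft^f_{g,n},\qquad v\mapsto v_n,\quad z_j\mapsto t_{jn}.
\]
By (\ref{T2}) it sends $m_{n-1}$ to the central element $(g-1)c_n$. It therefore sends the whole ideal $(m_{n-1})$ into $Rc_n$.

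\begin{lemma}
\label{lemma_forget}
Sending $v_n$, $t_{jn}$ and $c_n$ to zero defines a surjection $\ft^f_{g,n}\to\ft^f_{g,n-1}$ whose kernel is $K_n=\iota(L_{n-1})+Rc_n$.
\end{lemma}
\begin{proof}
The presentations show that this map exists, and that its kernel is the ideal generated by the subalgebra $K_n$. So we need to show that $K_n$ is an ideal. Since $t_{ij}=[x^1_i,y^1_j]$, the Lie algebra is generated by the elements $w_j$ and $c_j$. It is thus enough to bracket $w_j$, for $j<n$, with the generators of $K_n$.

By (\ref{T1}) the only bracket in question is $[w_j,t_{jn}]$. By (\ref{T1}) and (\ref{expand}),
\[
\Big[w_j,\sum_\alpha[x^\alpha_n,y^\alpha_n]\Big]=[w_n,t_{jn}].
\]
Bracketing (\ref{T2}) for $i=n$ with $w_j$ now gives $[w_j,t_{jn}]=-[w_n,t_{jn}]\in K_n$.
\end{proof}

To start the induction we need the following known fact (compare \cite{Asada}).

\begin{lemma}
\label{lemma_center}
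Let $g\ge2$. The words which do not contain $y^gx^g$ form a basis of $B_0$. An element of $B_0$ which commutes with $x^1$ and $y^1$ is a scalar.
\end{lemma}
\begin{proof}
Order the words by length and then lexicographically, with $y^g$ as the largest letter. The leading word of $m_0$ is $y^gx^g$, and it does not overlap itself. The diamond lemma (\cite{Bergman}) gives the basis.

Multiplying a basis word by $x^1$ or $y^1$, on either side, gives a basis word. So a combination of basis words which commutes with $x^1$ in $B_0$ commutes with it in $T_0$, and is a polynomial in $x^1$. In the same way it is a polynomial in $y^1$.
\end{proof}

\section{The $\gl_N$ Weight System}
\label{section_weight}

In this section we evaluate diagrams in $\gl_N$ and compute the leading terms of the horizontal ones.

\subsection{Definition of the Weight System}

Let $\g=\gl_N(R)$. Let $\D$ be the tensor product of the Weyl algebra of $H\otimes\g$ with $(U\g)^{\otimes n}$. It is generated by elements $v(p)$ and $e_i(p)$, linear in $v\in H$ and $p\in\g$, with
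\[
[v(p),w(q)]=\omega(v,w)\Tr(pq),\quad [e_i(p),e_j(q)]=\delta_{ij}e_i([p,q]),\quad [v(p),e_i(q)]=0.
\]
Given a diagram, place the tensor $\sum_{r,s}E_{rs}\otimes E_{sr}$ on each edge and the form $\Tr([p,q]r)$ at each trivalent vertex. Contract them, and read the remaining symbols as elements of $\D$. The form is alternating, and the Jacobi identity and the relations above give IHX, STU and STU-like. We obtain an algebra homomorphism $W:\A^\partial_{g,n}\to\D$.

The expression $\mu[a]$ becomes a linear map $\mu:\g\to\D$. As in Lemma \ref{lemma_ideal}, the commutator with $\mu(p)$ is the adjoint action of $p$. In particular $[\mu(p),\mu(q)]=\mu([p,q])$, and $\mu(p)$ commutes with the image of $W$. Since $W(I)\subset\D\mu(\g)$, we get a linear map
\[
W_N:\A^f_{g,n}\to M_N:=\D/\D\mu(\g).
\]

\subsection{Symbols}

Filter $\D$ by giving $v(p)$ weight $1$ and $e_i(p)$ weight $2$. By the PBW theorem, $\gr\D$ is the polynomial ring in the entries of generic matrices $X^\alpha,Y^\alpha,Z_i$. The symbols of $x^\alpha(p)$, $y^\alpha(p)$ and $e_i(p)$ are $\Tr(X^\alpha p)$, $\Tr(Y^\alpha p)$ and $\Tr(Z_ip)$.

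A commutator lowers the weight by $2$, and so induces a Poisson bracket on $\gr\D$. Define the partial gradients of a polynomial $F$ by $dF=\sum_S\Tr(F_S\,dS)$, where $S$ runs over the generic matrices. Then
\begin{equation}
\label{poisson}
\{F,G\}=\sum_\alpha\Tr\big(F_{X^\alpha}G_{Y^\alpha}-F_{Y^\alpha}G_{X^\alpha}\big)+\sum_i\Tr\big(Z_i[F_{Z_i},G_{Z_i}]\big).
\end{equation}
Indeed, both sides are biderivations, and they agree on linear functions.

Let $\D'\subset\D$ be the subalgebra generated by the $v(p)$ and the $e_i(p)$ with $i<n$. Let $\mathcal O=\gr\D'$, the polynomial ring in the entries of $X^\alpha,Y^\alpha,Z_1,\dots,Z_{n-1}$.

\begin{lemma}
\label{lemma_reduction}
The map $\D'\to M_N$ is an isomorphism of filtered modules. The resulting map $\gr\D\to\gr M_N=\mathcal O$ is the substitution
\begin{equation}
\label{substitution}
Z_n=-\sum_\alpha[X^\alpha,Y^\alpha]-\sum_{j<n}Z_j.
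\end{equation}
\end{lemma}
\begin{proof}
The symbol of $\mu(p)$ is $\Tr\big(p(\sum_\alpha[X^\alpha,Y^\alpha]+\sum_iZ_i)\big)$. Consider the map $\D'\otimes U\g\to\D$ given by $\phi\otimes\psi\mapsto\phi\,\mu(\psi)$, where $\g$ has weight $2$. Its associated graded map is a triangular change of variables, so it is a filtered isomorphism. It identifies $\D'\otimes(U\g)\g$ with $\D\mu(\g)$, and both claims follow.
\end{proof}

\subsection{Cyclic Words and their Gradients}

Write $|b|$ for the class of $b\in T_n$ in the module $T_n/[T_n,T_n]$ of cyclic words. For a letter $s$, the \textbf{cyclic derivative} is
\[
\partial_s|s_1\cdots s_m|=\sum_{k:\,s_k=s}s_{k+1}\cdots s_m\,s_1\cdots s_{k-1}.
\]
We abbreviate $\partial_{z_i}$ to $\partial_i$. Substituting generic matrices in a combination $h$ of cyclic words gives a function $\Tr h$, whose partial gradients are the values of the $\partial_sh$. Following (\ref{poisson}), define
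\begin{equation}
\label{necklace}
\{h,h'\}=\sum_\alpha\big|\partial_{x^\alpha}h\,\partial_{y^\alpha}h'-\partial_{y^\alpha}h\,\partial_{x^\alpha}h'\big|+\sum_i\big|z_i[\partial_ih,\partial_ih']\big|.
\end{equation}

By an \textbf{expression} of degree $d$ we mean a formal linear combination of iterated brackets of the generators of $\ft^f_{g,n}$, all of degree $d$. To an expression $P$ we attach a combination of cyclic words $h_P$, by linearity and the rules
\[
h_{v_i}=|z_iv|,\qquad h_{t_{ij}}=|z_iz_j|,\qquad h_{c_i}=|z_i^2|,\qquad h_{[P,Q]}=\{h_P,h_Q\}.
\]
It has weight $d+2$. By induction and (\ref{poisson}), the element of $\D$ defined by $P$ has weight at most $d+2$, and its symbol in this weight is $\Tr h_P$. Let $F_P\in\mathcal O$ be the result of substituting (\ref{substitution}) in $\Tr h_P$.

\begin{definition}
The \textbf{reduced gradient} $\nabla h\in B_n^{\,2g+n-1}$ is the vector with components
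\[
\partial_{x^\alpha}h-[y^\alpha,\partial_nh],\qquad \partial_{y^\alpha}h-[\partial_nh,x^\alpha],\qquad \partial_jh-\partial_nh\quad(j<n).
\]
\end{definition}

By the chain rule, the partial gradients of $F_P$ are the values of the components of $\nabla h_P$. Note that $\nabla h=0$ if and only if there is an element $b\in B_n$ such that, in $B_n$,
\begin{equation}
\label{inner}
\partial_{x^\alpha}h=[y^\alpha,b],\qquad \partial_{y^\alpha}h=[b,x^\alpha],\qquad \partial_ih=b\qquad\text{for all $\alpha$ and all $i\le n$}.
\end{equation}

Fix $d\ge2$, and let $N(d)$ be the rank of the quotient of $B_n$ by the elements of weight greater than $d+1$. This number does not depend on $R$. The letters act on the quotient by left multiplication. For $N\ge N(d)$ we add a zero block to these matrices, and obtain a point $o$ of the affine space with coordinate ring $\mathcal O$.

\begin{lemma}
\label{lemma_point}
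Let $N\ge N(d)$, and let $P$ be a sum of expressions of degrees at most $d$.
\begin{enumerate}
\item[(a)] $F_P(o)=0$.
\item[(b)] The differential of $F_P$ at $o$ is zero if and only if $\nabla h_P=0$.
\item[(c)] If $P$ is zero in $\ft^f_{g,n}$, then $\nabla h_P=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
At $o$ every nonempty word is a strictly triangular matrix, which gives (a). The components of $\nabla h_P$ have weights between $1$ and $d+1$. Such an element of $B_n$ is recovered by applying its matrix to the vector $1$, which gives (b).

For (c) we may take $P$ homogeneous. Its image in $M_N$ is zero, because $W_Nu^f$ is well defined. Hence $F_P=0$ by Lemma \ref{lemma_reduction}, and (b) applies.
\end{proof}

\section{The Embedding Theorems}
\label{section_main}

In this section we state and prove our results.

\subsection{Statements}

\begin{theorem}
\label{theorem_main}
Let $R=\F$ be a field of characteristic other than $2$. For all $g,n\ge1$ the maps
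\[
u^f:U\ft^f_{g,n}\to\A^f_{g,n}\qquad\text{and}\qquad u:U\ft_{g,n}\to\A_{g,n}
\]
are injective. Moreover, for $d\ge2$ and $N\ge N(d)$, the map $W_Nu^f$ is injective on the elements of degree at most $d$. In characteristic $0$ this is also true whenever $N\ge3d$.
\end{theorem}

\begin{theorem}
\label{theorem_split}
Let $R$ be any commutative ring in which $2$ is invertible. Then $U\ft^f_{g,n}$ is a free $R$-module, and $u^f$ has an $R$-linear left inverse. Hence every linear map from $U\ft^f_{g,n}$ to an $R$-module extends to $\A^f_{g,n}$.
\end{theorem}

In characteristic $0$ the strands may be colored by finite dimensional $\g$-modules $V_1,\dots,V_n$. Let $\mathcal P$ be the polynomial ring in the entries of $Y^1,\dots,Y^g$. Then $\D$ acts on $\mathcal P\otimes V_1\otimes\dots\otimes V_n$: the element $y^\alpha(p)$ multiplies by $\Tr(Y^\alpha p)$, the element $x^\alpha(p)$ differentiates in the variable $Y^\alpha$ along $p$, and $e_i(p)$ acts on $V_i$. The algebra $\A^f_{g,n}$ acts on the subspace $\mathcal E(V_1,\dots,V_n)$ of vectors killed by $\mu(\g)$.

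\begin{theorem}
\label{theorem_colors}
Over a field of characteristic $0$, let $\theta\ne0$ be an element of $U\ft^f_{g,n}$ of degree at most $d$, where $d\ge2$, and let $N\ge3d$. Then $\theta$ acts by a nonzero operator on $\mathcal E(V_1,\dots,V_n)$ for some finite dimensional $\gl_N$-modules $V_i$.
\end{theorem}

Let $P_{g,n}$ be the pure braid group of the closed surface of genus $g\ge2$. Its complex Malcev completion is isomorphic to $\exp\hat\ft_{g,n}$, where the hat denotes the degree completion (\cite{Bezrukavnikov}, \cite{Enriquez}). The group is residually torsion-free nilpotent (\cite{Bardakov}), so it embeds in this completion. Theorem \ref{theorem_main} therefore gives:

\begin{corollary}
For $g\ge2$, the resulting homomorphism from $P_{g,n}$ to the group of units of $\hat\A_{g,n}$ is injective.
\end{corollary}

\subsection{Proof of Theorem \ref{theorem_main}}

In this subsection $R=\F$. The main step is the converse of Lemma \ref{lemma_point}(c). We first treat the elements supported on the last strand.

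\begin{lemma}
\label{lemma_last}
Let $\lambda$ be a homogeneous combination of iterated brackets of the letters of $T_{n-1}$, and let $\ell$ be the expression obtained from it by $v\mapsto v_n$ and $z_j\mapsto t_{jn}$. Let $\gamma\in\F$.
\begin{enumerate}
\item[(a)] If $(g,n)\ne(1,1)$ and $\nabla h_{\ell+\gamma c_n}=0$, then $\lambda$ lies in the Lie ideal $(m_{n-1})\subset L_{n-1}$.
\item[(b)] $\nabla h_{c_n}\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $J$ be the span of the cyclic words which contain $z_n$ at least twice. We claim that
\begin{equation}
\label{leading}
h_\ell\equiv|z_n\lambda|\pmod J.
\end{equation}
This holds for the generators. Suppose that $h\equiv|z_n\lambda|$ and $h'\equiv|z_n\lambda'|$. For $s\ne z_n$, every word of $\partial_sh$ and of $\partial_sh'$ contains $z_n$. So all the terms of (\ref{necklace}) lie in $J$, except for the term $i=n$, which is congruent to $|z_n[\lambda,\lambda']|$. This proves (\ref{leading}).

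Put $h=h_{\ell+\gamma c_n}$. Since $h_{c_n}\in J$, we also have $h\equiv|z_n\lambda|$. Let $\epsilon:B_n\to B_{n-1}$ be the map which sends $z_n$ to zero. Then $\epsilon(\partial_nh)=\lambda$, and $\epsilon(\partial_sh)=0$ for $s\ne z_n$. Apply $\epsilon$ to (\ref{inner}). The equation for $i=n$ gives $\epsilon(b)=\lambda$.

If $n\ge2$, the equation for $i=1$ gives $\lambda=0$ in $B_{n-1}$. If $n=1$, then $g\ge2$, and the other equations say that $\lambda$ commutes with $x^1$ and $y^1$ in $B_0$. Since $\lambda$ has positive weight, it is zero by Lemma \ref{lemma_center}. In both cases we conclude by the PBW theorem, which embeds $L_{n-1}/(m_{n-1})$ in $B_{n-1}$.

(b) The first component of $\nabla|z_n^2|$ is $-2[y^1,z_n]=2[y^1,m_{n-1}]$. In the free algebra $B_n$, the word $y^1y^1x^1$ has coefficient $-2$ in this element.
\end{proof}

\begin{proposition}
\label{prop_key}
The rule $P\mapsto\nabla h_P$ defines an injective linear map $\ft^f_{g,n}\to B_n^{\,2g+n-1}$.
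\end{proposition}
\begin{proof}
The map is well defined by Lemma \ref{lemma_point}(c). In each component of $\nabla h_P$, different degrees of $P$ give different weights. So it is enough to consider a homogeneous $P$ with $\nabla h_P=0$. We argue by induction on $n$.

We first show that $P\in K_n$. For $n=1$ there is nothing to show. For $n\ge2$, let $\epsilon P$ be the expression obtained by replacing $v_n,t_{jn},c_n$ by zero. Setting $z_n=0$ commutes with $\partial_s$ for $s\ne z_n$, and kills the term $i=n$ of (\ref{necklace}). It therefore turns $h_P$ into $h_{\epsilon P}$, and turns the equations (\ref{inner}) for $h_P$ with $i<n$ into those for $h_{\epsilon P}$. By induction $\epsilon P=0$ in $\ft^f_{g,n-1}$, and Lemma \ref{lemma_forget} gives $P\in K_n$.

We may now replace $P$ by an expression $\ell+\gamma c_n$ as in Lemma \ref{lemma_last}. If $(g,n)\ne(1,1)$, part (a) of that lemma gives $\lambda\in(m_{n-1})$, and so $\ell\in\F c_n$. If $(g,n)=(1,1)$, then $\ell=0$ by (\ref{T3}). In both cases $P$ is a multiple of $c_n$, and part (b) shows that $P=0$.
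\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Fix $d\ge2$ and $N\ge N(d)$. The elements $c_1,\dots,c_n$ are linearly independent, by Lemmas \ref{lemma_forget} and \ref{lemma_last}(b) and induction on $n$. Extend them to a homogeneous basis $\xi_1,\dots,\xi_r$ of the part of $\ft^f_{g,n}$ of degree at most $d$, with $\xi_i=c_i$ for $i\le n$. Choose expressions for the $\xi_k$, and denote the corresponding cyclic words and polynomials by $h_k$ and $F_k$.

By Proposition \ref{prop_key} and Lemma \ref{lemma_point}, the $F_k$ vanish at $o$ and have linearly independent differentials there. Hence
\begin{equation}
\label{parameters}
\text{$F_1,\dots,F_r$ are part of a system of formal coordinates at $o$.}
\end{equation}
In particular they are algebraically independent.

\emph{The framed case.} Let $\theta\ne0$ be an element of $U\ft^f_{g,n}$ of degree at most $d$. Write it as a combination of ordered monomials in the $\xi_k$. Give $\xi_k$ the weight $\deg\xi_k+2$, and let $w$ be the largest weight of a monomial which occurs. Let $Q\ne0$ be the commutative polynomial formed by the terms of weight $w$. Symbols in $\D$ are multiplicative, so by Lemma \ref{lemma_reduction} the symbol of $W_Nu^f(\theta)$ in weight $w$ is $Q(F_1,\dots,F_r)$. This is nonzero by (\ref{parameters}). Therefore $W_Nu^f(\theta)\ne0$ and $u^f(\theta)\ne0$.

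\emph{The bound in characteristic $0$.} Eliminating $z_n$ from $h_k$ gives a combination $\bar h_k$ of nonempty cyclic words in the free generators of $B_n$. It does not depend on $N$, and $F_k=\Tr\bar h_k$ for every $N$. By (\ref{parameters}) the $\bar h_k$ are linearly independent. So $Q(\bar h_1,\dots,\bar h_r)$ is a nonzero polynomial in cyclic words.

Since $\deg\xi_k+2\le3\deg\xi_k$, we have $w\le3d$, and each term of this polynomial has at most $3d$ letters. By the theorem of Procesi and Razmyslov (\cite{Procesi}, \cite{Razmyslov}), in characteristic $0$ the traces of distinct nonempty cyclic words in generic $N\times N$ matrices satisfy no polynomial relation of degree at most $N$ in the matrices. Thus $Q(F_1,\dots,F_r)\ne0$ for every $N\ge3d$.

\emph{The unframed case.} Take again $N\ge N(d)$, so that $N\ge2$. The elements $C_i=W(c_i)$ are central in $\D$, and $W_N$ induces a map
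\[
\A_{g,n}\to\bar M:=M_N/(C_1M_N+\dots+C_nM_N).
\]
On $\gr M_N=\mathcal O$, the operator $C_i$ induces multiplication by $F_i=\Tr Z_i^2$, where $Z_n$ is given by (\ref{substitution}).

We claim that $F_1,\dots,F_n$ is a regular sequence. The first $n-1$ terms are nondegenerate quadratic forms of rank $N^2\ge4$ in disjoint sets of variables. They form a regular sequence, and the quotient by them is a domain, since each of these quadrics is geometrically integral. The last term is nonzero in that quotient: it takes the value $2$ when $X^1=E_{12}$, $Y^1=E_{21}$ and the other generic matrices are zero. This proves the claim.

If an operator $C$ on a filtered module $M$ raises the filtration by $k$ and has injective symbol, then it raises the weight of every nonzero element by exactly $k$. Hence $\gr(M/CM)$ is the cokernel of its symbol. Applying this $n$ times, we get $\gr\bar M=\mathcal O/(F_1,\dots,F_n)$.

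A nonzero element of $U\ft_{g,n}$ of degree at most $d$ is a combination of ordered monomials in $\xi_{n+1},\dots,\xi_r$. As above, the symbol of its image is the class of $Q(F_{n+1},\dots,F_r)$ for some $Q\ne0$. By (\ref{parameters}) this does not lie in the ideal $(F_1,\dots,F_n)$. Hence $u$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{theorem_split}}

We begin with the size of $K_n$ over a field. In characteristic $0$ the following is well known (\cite{Bezrukavnikov}, \cite{Nakamura}).

\begin{lemma}
\label{lemma_kernel}
Over a field $\F$ of characteristic other than $2$ we have $c_n\ne0$. If $(g,n)\ne(1,1)$, then $\iota$ induces an isomorphism $L_{n-1}/(m_{n-1})\to K_n/\F c_n$. If $(g,n)=(1,1)$, then $K_1=\F c_1$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lemma_point}(c) and \ref{lemma_last}(b), $c_n\ne0$. The induced map is onto by the definition of $K_n$. If $\iota(\lambda)=\gamma c_n$, then $\nabla h_{\ell-\gamma c_n}=0$, and Lemma \ref{lemma_last}(a) gives $\lambda\in(m_{n-1})$. The last claim follows from (\ref{T3}).
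\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_split}]
The modules $U\ft^f_{g,n}$, $\A^f_{g,n}$ and $M_N$, and the maps between them, commute with extension of scalars. So we may assume that $R=\mathbb{Z}[\frac12]$. Let $U$ be the part of $U\ft^f_{g,n}$ of one fixed degree. It is finitely generated.

By Lemmas \ref{lemma_forget} and \ref{lemma_kernel} and the PBW theorem, the Hilbert series of $U\ft^f_{g,n}\otimes\F$ is $(1-s^2)^{-n}$ times the product of the Hilbert series of $B_0,\dots,B_{n-1}$, with $B_0$ omitted when $g=1$. Each of these algebras has a basis of words which does not depend on $\F$. Therefore $U\otimes\F$ has the same dimension for $\F=\mathbb{Q}$ and for $\F=\F_p$ with $p$ odd. It follows that $U$ is free.

Choose $d\ge2$ at least as large as the degree of $U$, and let $N=N(d)$. By Lemma \ref{lemma_reduction} the module $M_N\cong\D'$ is free. By Theorem \ref{theorem_main}, the map $W_Nu^f:U\to M_N$ is injective modulo every odd prime. All its elementary divisors are therefore units, and it has a left inverse $\rho$. Then $\rho W_N$ is a left inverse of $u^f$ in the chosen degree. The direct sum over all degrees is the required map.
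\end{proof}

\subsection{Proof of Theorem \ref{theorem_colors}}

\begin{proof}
By Theorem \ref{theorem_main} and Lemma \ref{lemma_reduction}, $W_Nu^f(\theta)$ is the class of a nonzero element $\phi\in\D'$. Since $\D\mu(\g)$ kills $\mathcal E(V_1,\dots,V_n)$, the element $\theta$ acts on this space as $\phi$.

In characteristic $0$ the Weyl algebra acts faithfully on $\mathcal P$, and $U\g$ acts faithfully on the direct sum of the finite dimensional $\g$-modules. A tensor product of faithful modules is faithful for the tensor product of the algebras. So there are modules $V_1,\dots,V_{n-1}$ and a vector $s\in\mathcal P\otimes V_1\otimes\dots\otimes V_{n-1}$ with $\phi s\ne0$.

The operators $\mu(p)-e_n(p)$ define an action of $\g$ on this space which preserves the polynomial degree. Thus $s$ lies in a finite dimensional submodule $E$. Take $V_n=E^*$. The canonical element of $E\otimes E^*$ belongs to $\mathcal E(V_1,\dots,V_n)$, and $\phi$ does not kill it.
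\end{proof}

\subsection{The Homotopy Relation}

The homotopy relation sets to zero every diagram which contains a chord with both ends on the same strand (\cite{BarNatan3}). We end by showing that Theorem \ref{theorem_main} fails if this relation is added.

\begin{proposition}
\label{prop_homotopy}
Let $R=\F$, let $n\ge3$, and let $v\in H$ be nonzero. The element $q=[t_{12},[t_{12},v_2]]$ is nonzero in $\ft_{g,n}$. Its image is a combination of diagrams on the first two strands, each containing a chord with both ends on the same strand.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lemma_kernel} to the second strand instead of the last one, and use the relation to eliminate $t_{23}$. We see that $v_2$ and $t_{12}$ generate a free Lie algebra in $\ft^f_{g,n}/\F c_2$. Hence $q\ne0$ there. Since $q$ has degree $5$, it remains nonzero after dividing by the other $c_i$.

By STU we have $[t_{12},v_2]=f[a,b,c]\,e_1[a]\,v[b]\,e_2[c]$, and then
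\[
q=f[a,b,c]\,v[b]\Big(f[d,a,k]\,e_1[k]\,e_2[d]\,e_2[c]+f[d,c,k]\,e_1[a]\,e_1[d]\,e_2[k]\Big).
\]
In the first term, remove $f[a,b,c]$ by STU at $e_2[c]$, and then remove $f[d,a,k]$ by STU at the new vertex $e_2[a]$. In the four resulting diagrams the edge $d$ is a chord with both ends on strand $2$. In the second term, do the same starting from $e_1[a]$. The edge $d$ then becomes a chord with both ends on strand $1$.
\end{proof}

\begin{remark}
In \cite{Katz}, Section 5.4, it is stated for $g=1$ and $n=2,3$ that the subalgebra generated by the $v_i$ with $i<n$ injects into the homotopy quotient. The element $q$ lies in this subalgebra for $n=3$, so that case of the statement does not hold. Injectivity before passing to the homotopy quotient does hold, for all $n$, by Theorem \ref{theorem_main}.
\end{remark}

\end{document}
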